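\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\MS}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\title{Partitions, hook lengths and the M\"oller transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The M\"oller transform averages a function on partitions against the squares of the irreducible characters of the symmetric group. It preserves the $q$-bracket and turns moments of the parts into moments of the hook lengths. We determine all polynomial functions on partitions whose M\"oller transform is again polynomial: they are the linear combinations of $1$ and the positive moments of the parts, with polynomials in the size as coefficients. This proves in all weights a statement that Bachmann and van Ittersum verified by computer in weight at most~$6$. We also show that the transform is injective on polynomial functions, and we determine when it takes a shifted symmetric value.
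\end{abstract}

\maketitle

\section{Introduction}

This note is about one operation on functions on partitions, and about how rarely it preserves polynomiality. Write $\PP$ for the set of partitions, $r_m(\lambda)$ for the multiplicity of $m$ in $\lambda$, and $z_\lambda=\prod_m m^{r_m(\lambda)}r_m(\lambda)!$. The \emph{M\"oller transform} of $f:\PP\to\Q$, introduced in \cite{CMZ}, is
\[
\M f(\lambda):=\sum_{|\mu|=|\lambda|}\frac{\chi_\lambda(\mu)^2}{z_\mu}\,f(\mu),
\]
where $\chi_\lambda$ is the irreducible character of the symmetric group indexed by $\lambda$. By orthogonality of characters, $f$ and $\M f$ have the same $q$-bracket
\[
\langle f\rangle_q:=\frac{\sum_{\lambda\in\PP}f(\lambda)\,q^{|\lambda|}}{\sum_{\lambda\in\PP}q^{|\lambda|}}.
\]
The basic example relates the moments of the parts to the moments of the hook lengths $h(\xi)$ of the cells $\xi$ of $\lambda$:
\begin{equation}\label{eq:hook}
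S_k(\lambda):=\sum_i\lambda_i^{k-1},\qquad \M S_k(\lambda)=T_k(\lambda):=\sum_{\xi}h(\xi)^{k-2}.
\end{equation}
Here $S_2=T_2$ is the size. Chen, M\"oller and Zagier showed that for even $k\geq2$ the function $T_k$ lies in the algebra $\Lambda^*$ of shifted symmetric functions \cite[Theorem~13.5]{CMZ}. This makes the Bloch--Okounkov theorem \cite{BO} applicable to counts of torus covers with Siegel--Veech weights.

\subsection*{Polynomial functions with polynomial transform}
Bachmann and van Ittersum \cite{BvI} introduced the space $\MS$ of \emph{polynomial functions on partitions}. It contains $\Lambda^*$, and its $q$-brackets are the $q$-analogues of multiple zeta values. One of its bases consists of the functions
\begin{equation}\label{eq:basis}
\lambda\longmapsto\sum_{m_1>\dots>m_n>0}\ \prod_{j=1}^n m_j^{d_j}\binom{r_{m_j}(\lambda)}{k_j}
\qquad(n\geq0,\ k_j\geq1,\ d_j\geq0).
\end{equation}
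Such a function has \emph{weight} $\sum_j(k_j+d_j)$, and $\MS_{\leq w}$ is the span of those of weight at most $w$. Whenever both $f$ and $\M f$ lie in $\MS$, the equality $\langle f\rangle_q=\langle\M f\rangle_q$ is a relation among $q$-analogues of multiple zeta values. Put
\[
\HH:=\Q+\sum_{k\geq2}\Q[S_2]\,S_k\ \subset\ \MS,
\]
where all products are pointwise. It is shown in \cite[Section~3.4]{BvI} that $\M(\HH)\subset\MS$. The authors check by computer that no other element of $\MS_{\leq6}$ has a polynomial transform, and suggest that the same is true in every weight.

We prove this in a stronger form. Let $\MS^{\pm}$ be the span of the functions \eqref{eq:basis} with arbitrary $d_j\in\Z$. It contains, for example, the area Siegel--Veech weight $S_0$ and its powers.

\begin{theorem}\label{thm:main}
For $f\in\MS^\pm$ the following are equivalent:
\begin{enumerate}[{\upshape(i)}]
\item $\M f\in\MS$;
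\item for every $n$, the restriction of $\M f$ to the partitions into $n$ distinct parts is a polynomial in those parts;
\item $f\in\HH$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}[{\upshape(i)}]
\item The M\"oller transform is injective on $\MS^\pm$.
\item The space $\{f\in\MS_{\leq w}\mid \M f\in\MS\}$ has dimension $1+\lfloor w^2/4\rfloor$.
\item For $f\in\MS^\pm$, we have $\M f\in\Lambda^*$ if and only if $f\in\Q+\sum_{k\geq 2\text{ even}}\Q[S_2]\,S_k$.
\item The largest subspace of $\MS$ which is stable under $\M$ is $\Q[S_2]$.
\end{enumerate}
\end{corollary}

For $w=6$, part (ii) gives the dimension $10$ found in \cite{BvI}. Part (iii) says that the theorem of Chen, M\"oller and Zagier has no further instances in $\MS^\pm$, apart from multiples by polynomials in the size.

The proof rests on an exact formula (Theorem~\ref{thm:top}). Encode a partition by a set of integers. If $f$ has degree $d$ in the multiplicities, then the $2d$-fold difference of $\M f$ at a set $X$ is a sum over the permutations of $X$ whose upward and downward steps have the same lengths. For generic $X$ only involutions occur. If $X$ contains an additive quadruple, two $4$-cycles appear as well, and polynomiality forces their contribution to cancel.

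\subsection*{Earlier work and scope}
The use of the Murnaghan--Nakayama rule to compute $\M$ goes back to \cite{CMZ} and was continued by van Ittersum \cite[Section~7]{I}. Its formulation in an exterior algebra, and the normal ordering used below, are standard (cf.\ \cite{BO}). The conjecture stated in \cite{BvI}, that polynomials in the multiplicities already give all $q$-analogues, has been proved by Hirose, Maesaka and Watanabe \cite{HMW}. Our result is narrower than the central questions of the subject. In particular, we do not settle the Hoffman-type spanning conjectures for $q$-analogues of multiple zeta values (see \cite{O,BK}), and we obtain no new information on the dimensions of these spaces.

\section{Functions on partitions}

\subsection{Order and symbol}
For $\nu\in\PP$ put
\[
B_\nu(\lambda):=\prod_m\binom{r_m(\lambda)}{r_m(\nu)},\qquad \Aut(\nu):=\prod_m r_m(\nu)!\,.
\]
Thus $B_\nu(\lambda)$ counts the sets of rows of $\lambda$ whose lengths form $\nu$. These functions are unitriangular with respect to inclusion of multisets. Hence every $f:\PP\to\Q$ has a unique expansion $f=\sum_\nu c_f(\nu)B_\nu$, which is a finite sum at each $\lambda$.

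If a multiset has distinct elements $m_1>\dots>m_n$ with multiplicities $k_1,\dots,k_n$, we call $(k_1,\dots,k_n)$ its \emph{type}. By \eqref{eq:basis}, a function $f$ lies in $\MS$ (respectively $\MS^\pm$) precisely if $c_f$ vanishes on all but finitely many types and is given on each type by a polynomial (respectively a Laurent polynomial) in $m_1,\dots,m_n$.

\begin{definition}
We say that $f$ has \emph{order} at most $d$ if $c_f(\nu)=0$ whenever $\nu$ has more than $d$ parts.

A \emph{$d$-symbol} is a function on the multisets of $d$ positive real numbers which is given, on each type, by a Laurent polynomial in the distinct elements. If $f\in\MS^\pm$ has order at most $d\geq1$, its $d$-symbol $\gamma_f$ is the unique one with
\[
\gamma_f(\nu)=\frac{\Aut(\nu)}{\nu_1\cdots\nu_d}\,c_f(\nu)
\]
for all partitions $\nu$ with $d$ parts.
\end{definition}

Note that $\gamma_f=0$ if and only if $f$ has order at most $d-1$.

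\begin{lemma}\label{lem:symbol}
For $k\geq2$ and $d\geq1$, the function $S_kS_2^{d-1}$ has order $d$, and its $d$-symbol is
\[
\nu\longmapsto(d-1)!\,\Aut(\nu)\sum_{i=1}^d\nu_i^{k-2}.
\]
\end{lemma}

\begin{proof}
Expand the product as a sum over $d$-tuples of rows. Tuples with a repeated row contribute a function of order less than $d$. A set of $d$ distinct rows with lengths $\nu$ contributes
\[
\sum_{\sigma\in\mathfrak S_d}\nu_{\sigma(1)}^{k-1}\nu_{\sigma(2)}\cdots\nu_{\sigma(d)}=(d-1)!\,\nu_1\cdots\nu_d\sum_i\nu_i^{k-2}.\qedhere
\]
\end{proof}

\subsection{Differences}
To a finite set $I=\{x_1<\dots<x_n\}\subset\Z_{\geq0}$ we attach the partition $\lambda_I$ with parts $x_i-i+1$, zeros being discarded. For $F:\PP\to\Q$ and a finite set $X\subset\Z_{\geq0}$ define
\[
\nabla F(X):=\sum_{I\subset X}(-1)^{|X\setminus I|}F(\lambda_I).
\]
We call $F$ \emph{weakly polynomial} if, for every $n$, it is given on the partitions into $n$ distinct parts by a polynomial in those parts.

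\begin{lemma}\label{lem:weak}
Every $F\in\MS$ is weakly polynomial. If $F$ is weakly polynomial, then for each $n$ there is a polynomial $P$ with
\[
\nabla F(\{x_1,\dots,x_n\})=P(x_1,\dots,x_n)
\]
for all positive even integers $x_1<\dots<x_n$. If $F\in\Lambda^*$, then $P$ is symmetric.
\end{lemma}

\begin{proof}
If $\lambda$ has distinct parts, then $F(\lambda)$ is the sum of $c_F(\nu)$ over all subsets $\nu$ of its parts. This gives the first claim. If $I$ consists of positive even integers, then $\lambda_I$ has $|I|$ distinct parts, and these are affine functions of the elements of $I$. This gives the second claim.

The numbers $(\lambda_I)_i-i$ with $1\leq i\leq|I|$ are the numbers $x-|I|$ with $x\in I$. So for $F\in\Lambda^*$ and fixed $|I|$, the value $F(\lambda_I)$ is a symmetric polynomial in the elements of $I$. The third claim follows by summing over $I$.
\end{proof}

\section{From the M\"oller transform to balanced permutations}

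\subsection{The top difference}
Let $X$ be a set of $2d$ real numbers and $\pi$ a permutation of $X$. The pairs $(x,\pi(x))$ are the \emph{steps} of $\pi$, and $|\pi(x)-x|$ is the \emph{length} of a step.

\begin{definition}
The permutation $\pi$ is \emph{balanced} if it has no fixed point and the multiset $\{\pi(x)-x\mid x\in X\}$ is invariant under negation. In this case $\nu(\pi)$ denotes the multiset of its $d$ positive members. For a $d$-symbol $\gamma$ put
\[
\Theta_\gamma(X):=\sum_{\pi\text{ balanced}}\sgn(\pi)\,\gamma(\nu(\pi)).
\]
\end{definition}

Every perfect matching $M$ of $X$, regarded as an involution, is balanced and has sign $(-1)^d$. We will use the following observation several times.
\begin{quote}
$(*)$ If a step of a balanced permutation has a length which is the distance of only one pair of points of $X$, then this step belongs to a transposition.
\end{quote}
Indeed, there must be a step of the same length in the opposite direction.

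\begin{theorem}\label{thm:top}
Let $f\in\MS^\pm$ have order at most $d\geq1$. For every $X\subset\Z_{\geq0}$ with $|X|=2d$ we have
\[
\nabla\M f(X)=\Theta_{\gamma_f}(X).
\]
\end{theorem}

\begin{proof}
We use the ring of symmetric functions with its usual inner product \cite[Chapter~I]{Mac}. The adjoint of multiplication by the power sum $p_m$ is $p_m^\perp=m\,\partial/\partial p_m$. Therefore $p_\nu p_\nu^\perp p_\mu=z_\nu B_\nu(\mu)\,p_\mu$. Since $s_\lambda=\sum_\mu\chi_\lambda(\mu)p_\mu/z_\mu$ and $\langle p_\mu,p_\mu\rangle=z_\mu$, we get
\begin{equation}\label{eq:norm}
\M f(\lambda)=\sum_\nu\frac{c_f(\nu)}{z_\nu}\,\bigl\|p_\nu^\perp s_\lambda\bigr\|^2 .
\end{equation}

Let $L=\max X$, and consider the exterior algebra on orthonormal vectors $e_0,\dots,e_L$. For $I=\{x_1<\dots<x_n\}$ put $v_I=e_{x_n}\wedge\dots\wedge e_{x_1}$. Let $\psi_x$ be left multiplication by $e_x$, and $\psi_x^*$ its adjoint. By the Murnaghan--Nakayama rule, for fixed $|I|$ the isometry $v_I\mapsto s_{\lambda_I}$ carries
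\[
\alpha_m:=\sum_{m\leq x\leq L}\psi_{x-m}\psi_x^*
\]
to $p_m^\perp$. Hence, with $\alpha_\nu=\prod_i\alpha_{\nu_i}$,
\[
\bigl\|p_\nu^\perp s_{\lambda_I}\bigr\|^2=\langle v_I,\alpha_\nu^*\alpha_\nu v_I\rangle\qquad(I\subset X).
\]
Only finitely many $\nu$ contribute to \eqref{eq:norm}.

Suppose that $\nu$ has $\ell\leq d$ parts. Then $\alpha_\nu^*\alpha_\nu$ is the sum of all products
\[
\psi_{y_1}\psi_{x_1}^*\cdots\psi_{y_{2\ell}}\psi_{x_{2\ell}}^*
\]
with indices in $[0,L]$ and
\[
(y_1-x_1,\dots,y_{2\ell}-x_{2\ell})=(\nu_\ell,\dots,\nu_1,-\nu_1,\dots,-\nu_\ell).
\]
By the anticommutation relations, such a product equals the normally ordered monomial
\[
N=\psi_{y_1}\cdots\psi_{y_{2\ell}}\psi_{x_{2\ell}}^*\cdots\psi_{x_1}^*
\]
plus a linear combination of normally ordered monomials with fewer factors.

For a normally ordered monomial $N$, the number $\langle v_I,Nv_I\rangle$ vanishes unless the $x_i$ are distinct elements of $I$ and $x_i\mapsto y_i$ is a permutation $\pi$ of the set $K$ of these elements. In that case it equals $\sgn(\pi)$. Moreover,
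\[
\sum_{K\subset I\subset X}(-1)^{|X\setminus I|}=\begin{cases}1&\text{if }K=X,\\0&\text{otherwise.}\end{cases}
\]
As $|X|=2d$, the alternating sum over $I\subset X$ kills everything except the leading monomials with $\ell=d$ and $K=X$. These correspond to the balanced permutations $\pi$ of $X$ with $\nu(\pi)=\nu$, and each such $\pi$ arises from $\Aut(\nu)^2$ monomials. Finally, $c_f(\nu)\Aut(\nu)^2/z_\nu=\gamma_f(\nu)$.
\end{proof}

\subsection{Real configurations}
We identify a set of $2d$ positive real numbers with a point of the cone
\[
C=\{0<x_1<\dots<x_{2d}\}\subset\R^{2d}.
\]

\begin{proposition}\label{prop:real}
Let $f\in\MS^\pm$ have order at most $d\geq1$, and suppose that $\M f$ is weakly polynomial. Let $P$ be the polynomial in $2d$ variables attached to $\M f$ by Lemma~\ref{lem:weak}. Then $\Theta_{\gamma_f}=P$ on all of $C$.
\end{proposition}

\begin{proof}
Cut $C$ into relatively open faces by the hyperplanes $x_a-x_b=x_c-x_e$. On one face, the set of balanced permutations of the indices is constant, and so are the coincidences and the order among the lengths of their steps. Hence $\Theta_{\gamma_f}$ is given on that face by a single rational function, whose denominator is a product of differences $x_b-x_a$. The face is a relatively open rational cone, so its points with even integer coordinates are Zariski dense in its span. At these points $\Theta_{\gamma_f}=P$ by Theorem~\ref{thm:top}.
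\end{proof}

\section{Symbols with polynomial top difference}

\subsection{Sums over matchings}
For a perfect matching $M$ of a set of real numbers, $\nu(M)$ is the multiset of the lengths of its edges. We first show that a sum over all matchings cannot vanish by accident.

Fix $s\geq0$ and compact intervals $J_1,\dots,J_t\subset\R_{>0}$ with
\begin{equation}\label{eq:sep}
\min J_{i+1}>2^{2s+2}\max J_i\qquad(1\leq i<t).
\end{equation}
Consider sets $\rho$ of $s$ positive real numbers which avoid all $J_i$. The \emph{profile} of $\rho$ is $(s_1,\dots,s_t)$, where $s_i$ is the number of its elements below $J_i$. Call a set $Y$ of $2s$ positive real numbers \emph{generic} if its distances are pairwise distinct and avoid all $J_i$.

\begin{lemma}\label{lem:match}
Let $h$ be a real-valued function of $\rho$ which, for each profile, is given by a Laurent polynomial in the elements of $\rho$ arranged in decreasing order. If
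\[
\sum_M h(\nu(M))=0
\]
for every generic $Y$, where $M$ runs over the perfect matchings of $Y$, then $h=0$.
\end{lemma}

\begin{proof}
The case $s=0$ is trivial. Suppose that $s\geq1$ and $h\neq0$. Among the profiles on which $h$ is not identically zero, choose one with $s_1+\dots+s_t$ minimal, and let $H\neq0$ be the corresponding Laurent polynomial. Consider the sets $Y=\{y_1<\dots<y_{2s}\}\subset\R_{>0}$ satisfying $y_{j+1}>2y_j$ for all $j$ and
\[
y_j<\min J_i\quad(j\leq2s_i),\qquad y_j>2\max J_i\quad(j>2s_i).
\]
By \eqref{eq:sep} these conditions define a non-empty open set.

For $a<b$ we have $y_b/2<y_b-y_a<y_b$. Thus these sets $Y$ are generic, and the edges of a matching are ordered by length as they are ordered by their right endpoints. An edge is below $J_i$ exactly if both of its endpoints are among $y_1,\dots,y_{2s_i}$. So a matching has at most $s_i$ edges below $J_i$. By minimality, only the matchings with profile $(s_1,\dots,s_t)$ contribute. There is at least one, namely the matching of consecutive points. We obtain
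\begin{equation}\label{eq:H}
\sum_M H(y_{b_1}-y_{a_1},\dots,y_{b_s}-y_{a_s})=0,
\end{equation}
where $M$ runs over a fixed non-empty set of matchings of the indices, with edges $a_i<b_i$ numbered so that $b_1>\dots>b_s$.

Equation \eqref{eq:H} holds on an open set, so it is an identity of rational functions. Substitute $y_j=R^{N^j}$, where $N$ is a large fixed integer and $R\to\infty$. The monomial of $H$ with exponents $(e_1,\dots,e_s)$ is then asymptotic to $R^{\sum_i e_iN^{b_i}}$. For every $M$, the lexicographically largest exponent occurring in $H$ dominates. So for large $R$ all terms of \eqref{eq:H} are non-zero and have the sign of the lexicographically leading coefficient of $H$. This is a contradiction.
\end{proof}

\subsection{Arithmetic progressions}
We next show that a symbol is determined by its top difference.

\begin{proposition}\label{prop:inj}
If $\gamma$ is a $d$-symbol with $\Theta_\gamma=0$ on $C$, then $\gamma=0$.
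\end{proposition}

\begin{proof}
Suppose that $\gamma\neq0$. Choose a type on which $\gamma$ is not identically zero, with as many entries as possible, say $n$. Let $s$ be the number of its entries equal to $1$. Let $k_1,\dots,k_t\geq2$ be the other entries, listed in increasing order of the corresponding elements. Then $n=s+t$ and $d=s+k_1+\dots+k_t$.

Take $m_1,\dots,m_t>0$ such that the intervals $J_i=[m_i,2k_im_i]$ satisfy \eqref{eq:sep}, and let $Y$ be generic. Put
\[
A_i=\{u_i+jm_i\mid0\leq j<2k_i\},\qquad X=Y\cup A_1\cup\dots\cup A_t,
\]
where $u_1,\dots,u_t$ are large and rapidly increasing. Call a pair of points of $X$ \emph{inner} if it lies in one $A_i$, and \emph{outer} otherwise. The inner distances of $A_i$ lie in $J_i$.

We claim that the distance of an outer pair is attained by no other pair. The distances within $Y$ are distinct and avoid the $J_i$. The distances between $A_i$ and $Y$ are distinct because no distance of $Y$ lies in $J_i$. The distances between $A_i$ and $A_{i'}$ are distinct because $J_i\cap J_{i'}=\emptyset$ for $i\neq i'$. The choice of the $u_i$ separates the latter two kinds of families from each other and from all remaining distances. This proves the claim.

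Let $\pi$ be a balanced permutation of $X$ with $\gamma(\nu(\pi))\neq0$. Its steps have at most $n$ different lengths. By $(*)$, its outer steps form transpositions, say $c$ of them, each with a length of its own. Let $b$ be the number of sets $A_i$ containing no inner step. The outer transpositions cover $Y$ and these $b$ sets, so $2c\geq2s+4b$. The number of different lengths is therefore at least
\[
c+(t-b)\geq s+t+b=n+b.
\]
It follows that $b=0$ and $c=s$. So $\pi$ restricts to a perfect matching of $Y$ and preserves each $A_i$, and all its steps in $A_i$ have one length $j_im_i$.

A permutation of a finite set of real numbers whose steps all have the same positive length is an involution, and it is determined by this length. Indeed, the smallest point must be exchanged with the point at that distance from it, and one proceeds by induction. Let $D_i$ be the set of $j$ for which such a permutation of $A_i$ with length $jm_i$ exists. It contains $1$ and depends only on $k_i$. We have shown that
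\[
0=(-1)^d\,\Theta_\gamma(X)=\sum_M h(\nu(M)),
\]
where $M$ runs over the perfect matchings of $Y$ and
\[
h(\rho)=\sum_{j_1\in D_1,\dots,j_t\in D_t}\gamma\bigl(\rho\cup\{\underbrace{j_1m_1,\dots,j_1m_1}_{k_1},\dots,\underbrace{j_tm_t,\dots,j_tm_t}_{k_t}\}\bigr).
\]
By Lemma~\ref{lem:match}, $h=0$.

The chosen type corresponds to one profile of $\rho$. Let $H(\rho;m_1,\dots,m_t)$ be the Laurent polynomial giving $\gamma$ on this type. Then
\[
\sum_{j_1,\dots,j_t}H(\rho;j_1m_1,\dots,j_tm_t)=0
\]
on an open set, and hence identically. This summation multiplies the coefficient of $m_1^{e_1}\cdots m_t^{e_t}$ by the positive number $\prod_i\sum_{j\in D_i}j^{e_i}$. Thus $H=0$, a contradiction.
\end{proof}

\subsection{Additive quadruples}
The following proposition is the main step.

\begin{proposition}\label{prop:additive}
Let $\gamma$ be a $d$-symbol such that $\Theta_\gamma$ agrees on $C$ with a polynomial $P$. Then there is a polynomial $\varphi$ in one variable such that
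\[
\gamma(\{m_1,\dots,m_d\})=\varphi(m_1)+\dots+\varphi(m_d)
\]
whenever the $m_i$ are distinct. Moreover,
\begin{equation}\label{eq:P}
P=(-1)^d\,(2d-3)!!\sum_{1\leq a<b\leq2d}\varphi(x_b-x_a),
\end{equation}
where $(-1)!!=1$.
\end{proposition}

\begin{proof}
Let $G(m_1,\dots,m_d)$ be the Laurent polynomial giving $\gamma$ for $m_1>\dots>m_d$. For an arbitrary multiset $\nu=\{\nu_1\geq\dots\geq\nu_d\}$ put
\[
g(\nu)=G(\nu_1,\dots,\nu_d),\qquad e=\gamma-g.
\]
Then $g$ is continuous, and $e$ is a $d$-symbol which vanishes on multisets without repetitions.

If the distances in $X$ are pairwise distinct, then by $(*)$ the balanced permutations of $X$ are its perfect matchings. For such $X$ we have
\begin{equation}\label{eq:generic}
(-1)^dP(X)=\sum_Mg(\nu(M)).
\end{equation}
Both sides are continuous, so \eqref{eq:generic} holds on all of $C$.

Assume first that $d\geq2$. Fix $m'<m<2m'$ and put $J_1=[m-m',m+m']$. Let $Y$ be a generic set of $2d-4$ points with respect to this interval. For large $u$ put
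\[
Q=\{u,\ u+m',\ u+m,\ u+m+m'\},\qquad X=Y\cup Q.
\]
In $X$, each of the distances $m$ and $m'$ is attained by two pairs, and every other distance by one pair. The four pairs at distance $m$ or $m'$ form a quadrilateral on $Q$.

By $(*)$, a balanced permutation of $X$ is either a perfect matching, or consists of a perfect matching $M$ of $Y$ and one of the two $4$-cycles around this quadrilateral. The permutations of the second kind are indeed balanced. They have sign $-(-1)^d$ and multiset $\{m,m'\}\cup\nu(M)$. A perfect matching of $X$ has a repeated length exactly if it contains two opposite sides of the quadrilateral. Subtracting \eqref{eq:generic} from $(-1)^d\Theta_\gamma(X)$, we find
\begin{equation}\label{eq:jump}
0=(-1)^d\bigl(\Theta_\gamma(X)-P(X)\bigr)=\sum_Mh(\nu(M)),
\end{equation}
where $M$ runs over the perfect matchings of $Y$ and
\[
h(\rho)=e(\{m,m\}\cup\rho)+e(\{m',m'\}\cup\rho)-2g(\{m,m'\}\cup\rho).
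\]
Lemma~\ref{lem:match} gives $h=0$.

Fix $1\leq i<d$. Take $\rho$ with $i-1$ elements above $J_1$ and the remaining ones below, and write $\rho_+$ and $\rho_-$ for these two decreasing lists. Let $E_i$ be the Laurent polynomial giving $e$ on the type $(1,\dots,1,2,1,\dots,1)$ with the $2$ in position $i$. Then
\[
2G(\rho_+,m,m',\rho_-)=E_i(\rho_+,m,\rho_-)+E_i(\rho_+,m',\rho_-)
\]
on an open set, and hence identically. So $G$ is invariant under the exchange of its $i$-th and $(i+1)$-st variables, and no monomial of $G$ involves both of them. As $i$ is arbitrary, $G$ is symmetric, and none of its monomials involves two variables. Therefore
\[
G=\varphi(m_1)+\dots+\varphi(m_d)
\]
for a Laurent polynomial $\varphi$. For $d=1$ this is trivially true as well.

Each pair of points lies in $(2d-3)!!$ perfect matchings, so \eqref{eq:generic} becomes \eqref{eq:P}. Letting $x_2-x_1\to0$ with the other distances bounded away from $0$, we see that $\varphi$ has no pole at $0$.
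\end{proof}

\begin{example}
For $f=S_{a+2}S_{b+2}$ with $a,b\geq0$, and $d=2$, we have
\[
g(\{m,m'\})=m^a{m'}^b+m^b{m'}^a,\qquad e(\{m,m\})=2m^{a+b}.
\]
The computation leading to \eqref{eq:jump} shows that $\nabla\M f$ is given by one polynomial on all sets of four integers with distinct distances, and that on the additive quadruple $Q$ it exceeds this polynomial by
\[
2\,(m^a-{m'}^a)(m^b-{m'}^b).
\]
This vanishes only if $a=0$ or $b=0$, that is, only if one of the two factors of $f$ is the size.
\end{example}

\section{The classification and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (iii)$\Rightarrow$(i) is the result $\M(\HH)\subset\MS$ of \cite[Section~3.4]{BvI}. Explicitly, $\M1=1$ and $\M(S_kS_2^j)=T_kS_2^j\in\MS$ for $k\geq2$ and $j\geq0$. The implication (i)$\Rightarrow$(ii) is part of Lemma~\ref{lem:weak}.

We prove (ii)$\Rightarrow$(iii) by induction on the order $d$ of $f$. Functions of order $0$ are constant. Let $d\geq1$. By Propositions~\ref{prop:real} and~\ref{prop:additive}, there is a polynomial $\varphi(m)=\sum_{i\geq0}a_im^i$ such that $\gamma_f(\nu)=\sum_j\varphi(\nu_j)$ on multisets without repetitions. The $a_i$ are rational because the coefficients of $\gamma_f$ are. Put
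\begin{equation}\label{eq:subtract}
f'=f-\frac1{(d-1)!}\sum_{i\geq0}a_i\,S_{i+2}S_2^{d-1}.
\end{equation}
Then $f-f'\in\HH$, so $\M f'$ is weakly polynomial. By Lemma~\ref{lem:symbol}, the $d$-symbol $\gamma_{f'}$ vanishes on multisets without repetitions.

By $(*)$, the function $\Theta_{\gamma_{f'}}$ therefore vanishes at every $X$ with pairwise distinct distances. These $X$ form a dense open subset of $C$. Since $\Theta_{\gamma_{f'}}$ is a polynomial on $C$ by Proposition~\ref{prop:real}, it vanishes on all of $C$. Proposition~\ref{prop:inj} now gives $\gamma_{f'}=0$. So $f'$ has order less than $d$, and $f'\in\HH$ by induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) Suppose that $\M f=0$ and that $f$ has order at most $d\geq1$. Propositions~\ref{prop:real} and~\ref{prop:inj} give $\gamma_f=0$, so the order is at most $d-1$. Hence $f$ is constant, and $f=\M f=0$.

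(ii) Expand $S_kS_2^j$ over tuples of rows, as in Lemma~\ref{lem:symbol}. The tuples using exactly $l$ different rows contribute a combination of basis elements \eqref{eq:basis} of order $l$ and weight $k-1+j+l$. So $S_kS_2^j$ has weight $k+2j$, and its part of top weight is non-zero and involves only basis elements of order $j+1$. For fixed $k+2j$ these top parts are therefore linearly independent. Thus $\HH\cap\MS_{\leq w}$ has a basis consisting of $1$ and the $S_kS_2^j$ with $k\geq2$, $j\geq0$ and $k+2j\leq w$. Their number is
\[
1+\sum_{v=2}^w\lfloor v/2\rfloor=1+\lfloor w^2/4\rfloor.
\]

(iii) The condition is sufficient because $T_k\in\Lambda^*$ for even $k\geq2$. Conversely, let $\M f\in\Lambda^*$, where $f$ has order $d\geq1$. By Lemma~\ref{lem:weak}, the polynomial \eqref{eq:P} is symmetric. Exchanging $x_1$ and $x_2$ gives $\varphi(x_2-x_1)=\varphi(x_1-x_2)$, so $\varphi$ is even. Then only even $i$ occur in \eqref{eq:subtract}, and $\M f'\in\Lambda^*$. The claim follows by induction on $d$.

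(iv) The transform fixes $\Q[S_2]$ pointwise. Suppose that $f$ lies in an $\M$-stable subspace of $\MS$. By Theorem~\ref{thm:main}, the function $F=\M f$ lies in $\HH$, say
\[
F=b(S_2)+\sum_{k=3}^Kb_k(S_2)\,S_k
\]
with polynomials $b$ and $b_k$. Since $\chi_{\overline\lambda}^2=\chi_\lambda^2$, we have $F(\overline\lambda)=F(\lambda)$, where $\overline\lambda$ is the conjugate partition. For $\lambda=(\lambda_1,\lambda_2,\lambda_3)$, the value
\[
S_k(\overline\lambda)=\sum_{i=1}^3\bigl(i^{k-1}-(i-1)^{k-1}\bigr)\lambda_i
\]
is linear in $\lambda$. The equality $F(\lambda)=F(\overline\lambda)$ is thus a polynomial identity in $\lambda_1,\lambda_2,\lambda_3$. It shows that
\[
\sum_{k=3}^Kb_k(n)\bigl(\lambda_1^{k-1}+\lambda_2^{k-1}+\lambda_3^{k-1}\bigr)
\]
is an affine function on each plane $\lambda_1+\lambda_2+\lambda_3=n$. Along the direction $(2,-1,-1)$, its coefficient in degree $K-1\geq2$ is
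\[
b_K(n)\bigl(2^{K-1}+2(-1)^{K-1}\bigr),
\]
and the second factor is non-zero. So $b_K=0$, and by descending induction all $b_k$ vanish. Hence $F\in\Q[S_2]$ and $\M f=F=\M F$. By (i), $f=F$.
\end{proof}

\end{document}
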